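\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}

\title[Lattice nonmeasurability for arbitrary open sets]
{Minkowski nonmeasurability of planar lattice self-similar sets with arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Lapidus' nonmeasurability conjecture for every planar lattice self-similar system with the open set condition and a finite rotation group, unless the reciprocal of its base is an algebraic integer. For homogeneous systems $z\mapsto\lambda z+b_i$ we prove it unless a power of $1/\lambda$ is an integer. The exceptional bases, and all systems with algebraic coefficients, are covered as well if no support line contains a segment of the attractor. Nothing is assumed about the open set, the generator or the way in which the pieces meet. In all these cases the periodic function governing the parallel area has infinitely many nonzero Fourier coefficients.
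\end{abstract}

\maketitle

\section{Introduction}

Let $F\subset\R^d$ be the attractor of a system $S=\{S_1,\dots,S_N\}$, $N\ge2$, of contracting similarities satisfying the open set condition (OSC), and let $D$ be its dimension. The system is \emph{lattice with base} $r\in(0,1)$ if its ratios are $r_i=r^{k_i}$ with integers $k_i$ of greatest common divisor one. Let $V(\eps)$ be the volume of the $\eps$-parallel set of $F$. The set $F$ is \emph{Minkowski measurable} if $\eps^{D-d}V(\eps)$ has a positive finite limit as $\eps\to0$.

Lapidus \cite{La} conjectured that, apart from trivial cases, this happens exactly for nonlattice systems. Nonlattice sets are Minkowski measurable by Gatzouras \cite{Ga}; see also \cite{Fa}. The lattice case on the line was completed by Kombrink and Winter \cite{KW}. For $d\ge2$, Kombrink, Pearse and Winter \cite[Thm.~1.1]{KPW} proved nonmeasurability for noninteger $D$ under the \emph{pluriphase} condition, which asks that the parallel volume be piecewise polynomial inside $O\setminus\bigcup_iS_iO$ for a suitable feasible open set $O$. Freiberg and Lippold \cite{FL1,FL2} have since treated certain planar Cantor dusts and $n$-flake dusts directly.

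We work in the plane and impose no condition on the open set. For a lattice system with $D<2$ there is a positive function $p$ with $p(r\eps)=p(\eps)$ such that
\begin{equation}\label{eq:p}
\eps^{D-2}V(\eps)\sim p(\eps)\qquad(\eps\to0);
\end{equation}
see \cite[Thm.~3.1]{KPW}. So $F$ is Minkowski measurable exactly when $p$ is constant. For a word $w$, let $S_w$ be the corresponding composition, $L_w$ its linear part and $r_w$ its ratio, and put $F_w=S_wF$. We use three conditions.
\begin{itemize}[leftmargin=3.5em]
\item[(Rot)] The set $\{L_u^{-1}L_v: r_u=r_v\}$ is finite.
\item[(Alg)] Each $S_i$ is $z\mapsto a_iz+b_i$ or $z\mapsto a_i\bar z+b_i$ with algebraic $a_i,b_i\in\mathbb C$.
\item[(Seg)] No support line of $F$ contains a nondegenerate segment of $F$.
\end{itemize}
Condition (Rot) holds if the orthogonal parts of the $S_i$ generate a finite group, and also if all $S_i$ have the same linear part.

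\begin{theorem}\label{thm:main}
Let $F\subset\R^2$ be the attractor of a lattice system with base $r$ satisfying the OSC, and let $D<2$. Suppose that one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F$ satisfies \textup{(Seg)}, and $S$ satisfies \textup{(Rot)} or \textup{(Alg)}.
\item $S$ satisfies \textup{(Rot)}, and $1/r$ is not an algebraic integer.
\item $S_i(z)=\lambda z+b_i$ for all $i$, and no power $\lambda^{-q}$, $q\ge1$, is an integer.
\end{enumerate}
Then $F$ is not Minkowski measurable. Moreover, $t\mapsto p(e^t)$ is not a trigonometric polynomial.
\end{theorem}

Thus, under (Rot), the planar conjecture holds for all bases outside an explicit countable set, and for \emph{every} choice of translations allowed by the OSC. The last two parts follow quickly from the first. The word sets $W_n$ used here are defined in Sec.~\ref{sec:systems}.

\begin{proof}[Proof of \textup{(ii)} and \textup{(iii)}, given \textup{(i)}]
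Assume (Rot), and let a support line $\ell$ contain a segment of $F$. By \eqref{eq:overlap}, at most $Cr^{-n}$ pieces $F_u$, $u\in W_n$, meet $\ell$. They cover the segment. So their number is comparable to $r^{-n}$, and one of them meets $\ell$ in a set of diameter at least $cr^n$. Since $\conv F$ has finitely many edges of length at least $c$, the orthogonal part of this $S_u$ lies in a finite set independent of $n$. By (Rot), the orthogonal parts of the $S_i$ then generate a finite group.

Write $\ell_\nu$ for the support line with outer normal direction $\nu$. The piece $F_{iw}$ meets $\ell_\nu$ exactly when $F_i$ meets $\ell_\nu$ and $F_w$ meets $\ell_{L_i^{-1}\nu}$. Hence the series $\sum z^{\log_r r_w}$, taken over all $w$ with $F_w\cap\ell\ne\emptyset$, is a row sum of $(I-M(z))^{-1}$. Here $M$ is a finite matrix over $\mathbb Z[z]$ with $M(0)=0$. The series has nonnegative coefficients and radius of convergence $r$, so $\det(I-M(r))=0$. Thus $1/r$ is an algebraic integer.

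If $S_i(z)=\lambda z+b_i$, choose $q$ with $\lambda^q>0$, and let $b$ be the number of words of length $q$ whose pieces meet $\ell$. For length $qn$ this number is $b^n$, whence $\lambda^{-q}=b$. So each of (ii) and (iii) implies (Seg).
\end{proof}

\begin{remark}
We do not prove the full planar conjecture. Our argument leaves out sets that violate (Seg), and systems satisfying neither (Rot) nor (Alg). Thm.~\ref{thm:main} therefore does not contain the planar case of \cite{KPW}: the Sierpi\'nski gasket is pluriphase and violates (Seg).
\end{remark}

The proofs in \cite{KW,FL2} look for a radius at which the parallel volume is not smooth. In general, the contributions of different places to such a singularity can have opposite signs, and under the OSC alone there may be infinitely many different local configurations. We use just one kind of singularity, the \emph{neck}, which cannot be cancelled. If there are no necks, we show that the number of local configurations at scale $r^n$ grows subexponentially. This allows us to differentiate a Gauss--Bonnet formula term by term, to all orders, at almost every radius. The derivatives grow too fast for a trigonometric polynomial.

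Several ingredients have predecessors. The blow-up in Lem.~\ref{lem:seg} is in the spirit of \cite{Ma}, and the monotonicity in Lem.~\ref{lem:ridge} is a planar form of a result of Lieutier \cite{Li}. The formula for the second derivative of parallel area goes back to Fiala and Hartman, see \cite{Ha}; we derive it from an entropy for the eikonal equation in the sense of \cite{DMKO}. The link between infinite local complexity and sliding is due to Kenyon \cite{Ke} for tilings. Small displacements were added up to form approximate progressions in \cite{FHOR}. Our words cannot be concatenated freely, so we need a counting argument to synchronize the displacements.

Sec.~\ref{sec:prelim} contains background and the local geometry of the distance function. Sec.~\ref{sec:results} proves Thm.~\ref{thm:main}(i), and Sec.~\ref{sec:examples} gives examples.

\section{Preliminaries}\label{sec:prelim}

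Throughout, $S$ is a planar lattice system with the OSC and $D<2$. Discs $B(x,s)$ are closed. The positive constants $c,C$ may change from line to line.

\subsection{Self-similar systems}\label{sec:systems}
By \cite{Sc} there is a bounded open set $O$ meeting $F$ such that the sets $S_iO$ are disjoint subsets of $O$. Then $F\cap O$ is dense in $F$, and $F\cap S_wO=S_w(F\cap O)$. We normalize so that $0\in F$ and $\operatorname{diam}O\le1$; this can be done preserving (Alg). Put $x_w=S_w(0)$ and $\mathbf SO=\bigcup_iS_iO$.

Let $W_n$ be the set of words $w$ with $r_w\le r^n$ that have no proper prefix with this property. Every word of $W_{n+1}$ has a unique prefix in $W_n$, its \emph{parent}, which may be the word itself. Comparing areas gives, for each $R$,
\begin{equation}\label{eq:overlap}
\#\{w\in W_n:F_w\cap B(x,Rr^n)\ne\emptyset\}\le C_R .
\end{equation}
The ratios of two words of $W_n$ can be equalized by appending boundedly many letters. So under (Rot) the maps $L_u^{-1}L_v$ with $u,v\in W_n$, $n\ge0$, form a finite set. In any case, words of length at most $m$ have only polynomially many linear parts, because planar rotations commute.

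We need two known facts. By the discrete renewal theorem \cite[Ch.~XIII]{Fe},
\begin{equation}\label{eq:renewal}
q_n:=r^{nD}\#\{w:r_w=r^n\}\longrightarrow\kappa\in(0,\infty).
\end{equation}
By \cite[Cor.~5.6.3]{Wi}, there is $\gamma>0$ such that the points within distance $s\le 1$ of both $F$ and $(\mathbf SO)^c$ have area $O(s^{2-D+\gamma})$. Consequently, for fixed $R$,
\begin{equation}\label{eq:boundary}
\begin{gathered}
\text{the points within $Rs$ of both $F$ and $(\mathbf SO)^c$}\\
\text{can be covered by $C_Rs^{\gamma-D}$ discs of radius $s$.}
\end{gathered}
\end{equation}
Finally, put $P(\eps)=\eps^{2-D}p(\eps)$. By \eqref{eq:p},
\begin{equation}\label{eq:P}
P(\eps)=\lim_{n\to\infty}r^{n(D-2)}V(r^n\eps).
\end{equation}

\subsection{The distance function}
Let $\rho(x)=\dist(x,F)$, let $\Pi(x)$ be the set of points of $F$ nearest to $x$, and let $K(x)=\conv\Pi(x)$. For $\Lambda\ge1$ put
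\[
\Omega_\Lambda=\{x\notin F:\dist(x,O^c)>\Lambda\rho(x)\},\qquad\Omega=\Omega_1 .
\]
On $\Omega$ we have $\rho\circ S_w=r_w\rho$ and $\Pi\circ S_w=S_w\circ\Pi$. The set $\Omega_\Lambda$ is the disjoint union of the images $S_w\Gamma_\Lambda$ of
\[
\Gamma_\Lambda=\Omega_\Lambda\setminus\bigcup\nolimits_iS_i\Omega_\Lambda=\{\omega_1\le\Lambda<\omega_0\},
\]
where $\omega_0=\dist(\cdot,O^c)/\rho$ and $\omega_1=\dist(\cdot,(\mathbf SO)^c)/\rho$.

The function $\psi(x)=\frac12(|x|^2-\rho(x)^2)=\max_{a\in F}(x\cdot a-\frac12|a|^2)$ is convex, with subdifferential $K(x)$. Thus
\begin{equation}\label{eq:monotone}
(a-a')\cdot(x-x')\ge0\qquad(a\in K(x),\ a'\in K(x')).
\end{equation}
It follows that the sets $K(x)$ have disjoint interiors, and that
\begin{equation}\label{eq:face}
\begin{gathered}
\text{if $x_n\to z$ and $(x_n-z)/|x_n-z|\to e$, then $\Pi(x_n)$ accumulates}\\
\text{only on the face of $K(z)$ with outer normal $e$.}
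\end{gathered}
\end{equation}
Let $\fm=\Delta\psi=2-\operatorname{div}(\rho\nabla\rho)$, a positive measure. A \emph{cell} is a disc $Q=B(x,\rho(x)/10)$ with $x\notin F$. Testing against a cutoff function and using convexity gives
\begin{equation}\label{eq:mass}
\fm(Q)\le C\rho(x)^2,\qquad |D^2\rho|(Q)\le C\rho(x).
\end{equation}

A point $z\notin F$ is a \emph{peak} if $z\in\inn K(z)$, a \emph{neck} if $z\in\partial K(z)$, and \emph{regular} otherwise. Interior and boundary refer to $\R^2$. A \emph{corner} is a regular point with more than one nearest point. For a corner $z$, the shortest arc of $\partial B(z,\rho(z))$ containing $\Pi(z)$ subtends an angle $\theta(z)\in(0,\pi)$. Its endpoints are the \emph{feet} of $z$. We write
\[
\sigma=\sin(\theta/2),\qquad\tau=\tan(\theta/2),
\]
so that the feet are $2\rho\sigma$ apart. A \emph{side} of $K(z)$ is a nondegenerate face together with its outer normal; a segment has two sides.

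\begin{lemma}\label{lem:ridge}
The corners are partitioned into countably many locally Lipschitz curves $z_j:I_j\to\R^2$, called ridges, with $\rho(z_j(t))=e^t$ and the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Along a ridge the feet have locally bounded variation, $e^t\sigma$ is nondecreasing, and $|z_j'|=e^t/\cos(\theta/2)$ almost everywhere.
\item Let $y$ not be a neck. The ridges that end at $y$ as $t$ increases correspond to distinct sides of $K(y)$, and along each of them $\theta$ tends to the angle subtended at $y$ by its side. If $y$ is regular, this angle is at most $\theta(y)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $z\notin F$ is not a neck, and let $[a,b]$ be a side of $K(z)$ with outer normal $e$. Let $\rho_a,\rho_b$ be the distances to small closed neighbourhoods of $a,b$ in $F$. Near $z$ their gradients are close to two independent vectors, so $(\rho_a,\rho_b)$ is a bi-Lipschitz chart. Hence $\{\rho_a=\rho_b\}$ is a Lipschitz curve through $z$, parametrized by the common value, with chords almost parallel to $e$. Call the half leaving $z$ roughly in direction $e$ the \emph{branch} of the side.

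The branch is tangent to $e$ at $z$. Indeed, in a direction tilted slightly from $e$ towards $a$, the directional derivative of $\rho_a$ at $z$ is strictly smaller than that of $\rho_b$, and symmetrically for $b$. By \eqref{eq:face}, the branch therefore consists near $z$ of corners whose nearest points form two clusters tending to $a$ and $b$. Conversely, \eqref{eq:face} shows that for each $c>0$ all corners sufficiently near $z$ with $\sigma\ge c$ lie on finitely many branches.

At a corner $z$, the distance $\rho$ increases along exactly one branch, whose side joins the feet. It decreases along the others, and their angles sum to at most $\theta(z)$. Join the increasing branch to the decreasing branch of angle greater than $\theta(z)/2$, if there is one. At the points of a branch near $z$, this rule continues that same branch, because of the two clusters. The maximal curves so obtained partition the corners and satisfy (b). There are countably many, by the local finiteness above.

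Let $x,x'$ be points of a branch near $z$ with $\rho(x)<\rho(x')$, and let $a_1,a_1'$ be their feet near $a$. If these differ, their perpendicular bisector meets $[x,x']$. So $a_1'-a_1$ is almost tangent to $\partial B(z,\rho(z))$ at $a$. By \eqref{eq:monotone}, it has the tangent direction pointing away from $b$. Thus each foot moves monotonically within a narrow cone, and the distance between the feet does not decrease. At $z$ itself this distance can only jump upwards. Finally, for either foot $a_1$ of $z_j(t)$ we have $|z_j(t')-a_1|\ge e^{t'}$, with equality at $t'=t$. Differentiation gives the formula for $|z_j'|$.
\end{proof}

The ridges carry the jump part of $\nabla\psi$ on the regular set, and the size of the jump is $2\rho\sigma$. So $\fm\ge2\rho^2\tau\,dt$ on them. Writing $\sigma_j,\tau_j$ for the values along $z_j$, we obtain from \eqref{eq:mass}, for every cell $Q$,
\begin{equation}\label{eq:tau}
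\sum_j\int_{z_j\in Q}\tau_j\,dt=\sum_j\int_{z_j\in Q}\sigma_j\frac{|z_j'|}{\rho}\,dt\le C .
\end{equation}

\subsection{Sets without supporting segments}
Call a closed set a \emph{patchwork} if in each bounded region it agrees with a finite union of similar copies of $F$. By \eqref{eq:overlap}, every sequence of magnifications of $F$ has a subsequence converging locally to a patchwork. The same holds for magnifications of a patchwork about a fixed point. A point of a closed set $X$ is \emph{exposed} if it lies on the boundary of an open disc missing $X$.

\begin{lemma}\label{lem:seg}
Assume \textup{(Seg)}, and let $X$ be a patchwork.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ contains no segment near which $X$ lies weakly on one side of the line through that segment.
\item The exposed points of $X$ form a set of zero length.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Subdivide the copies until those meeting the middle of the segment lie on one side of the line. One of these finitely many closed sets contains a subsegment, contrary to (Seg).

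(b) Grouping the exposed points by the radius and direction of their discs covers them by countably many compact subsets of $X$, each lying on a Lipschitz graph and consisting of exposed points. If one of these has positive length, magnify $X$ at a density point where the graph has a tangent. The limit contains a line through the origin and misses an open half-plane with the origin on its boundary. This contradicts (a).
\end{proof}

Under (Seg), the feet of a ridge take values in a set of zero length, so their derivatives vanish almost everywhere. Hence
\begin{equation}\label{eq:ode}
\sigma_j'=-\sigma_j\quad\text{almost everywhere on }I_j .
\end{equation}

\section{Statement and proof of the main results}\label{sec:results}

Let $\cN(n)$ be the number of different sets $(F-x_u)\cap B(0,4r^n)$ with $u\in W_n$.

\begin{theorem}\label{thm:count}
Assume \textup{(Seg)}, and \textup{(Rot)} or \textup{(Alg)}. If $\Omega$ contains no neck, then $\cN(n)=e^{o(n)}$.
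\end{theorem}

\begin{theorem}\label{thm:criterion}
Assume \textup{(Seg)}. If $\Omega$ contains no neck and $\cN(n)=e^{o(n)}$, then $t\mapsto p(e^t)$ does not extend to an entire function.
\end{theorem}

Thm.~\ref{thm:main}(i) follows from these two theorems and the next lemma.

\subsection{Necks and local connectivity}

\begin{lemma}\label{lem:neck}
If $p$ is of class $C^2$, then $\Omega$ contains no neck.
\end{lemma}

\begin{proof}
Let $0\le g\in C_c^\infty(0,\infty)$. Integration by parts gives $\int g(\rho)\,d\fm=\int(2g(\rho)+\rho g'(\rho))\,dx$. The sets $S_w\Omega$ with $r_w=r^n$ are disjoint, so by \eqref{eq:P},
\[
q_n\int_\Omega g(\rho)\,d\fm\le r^{n(D-2)}\int g(r^{-n}\rho)\,d\fm\longrightarrow\int g\,(P'-\eps P'')\,d\eps .
\]
By \eqref{eq:renewal}, the image of $\fm|_\Omega$ under $\rho$ has a locally bounded density.

Suppose that $z\in\Omega$ is a neck, with $\rho(z)=h$. Choose coordinates with $z=0$, $(0,\pm h)\in\Pi(0)$ and $\Pi(0)\subset\{x_1\le0\}$. As $s\downarrow0$, the functions $(\psi(sx)-\psi(0))/s$ converge locally uniformly to the support function of $K(0)$. This equals $h|x_2|$ for $x_1\ge0$. For $U=(0,1)\times(-\delta,\delta)$, weak convergence of the Laplacians gives $\liminf_{s\to0}\fm(sU)/s\ge2h$. But $|\rho-h|\le2\delta s$ on $sU$ for small $s$, so $\fm(sU)\le C\delta s$. For small $\delta$ this is a contradiction.
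\end{proof}

\begin{lemma}\label{lem:connect}
Assume \textup{(Seg)} and that $\Omega$ contains no neck. There is a constant $K_0$ such that any $a,b\in F$ with $B(a,K_0|a-b|)\subset O$ lie in the same component of $F\cap B(a,K_0|a-b|)$.
\end{lemma}

\begin{proof}
Suppose this fails for a sequence $K_0\to\infty$. With $s=|a-b|$, split $F\cap B(a,K_0s)$ into disjoint compact sets $A\ni a$ and $A'\ni b$. Let $(y,y')\in A\times A'$ minimize $|y-y'|+2|y-a|/K_0$. Then $0<|y-y'|\le s$ and $|y-a|\le K_0s/2$. Move $y$ to the origin and rescale so that $|y-y'|=1$. The rescaled sets cover the rescaled $F$ in $B(0,K_0/2)$, and
\[
|x-x'|\ge1-2|x|/K_0\qquad(x\in A,\ x'\in A').
\]
Along a subsequence they converge to sets $A_\infty,A'_\infty$ at distance exactly one, whose union is a patchwork.

Let $Z\ne\emptyset$ be the closed set of pairs in $A_\infty\times A'_\infty$ at distance one. The disc having such a pair as a diameter meets the patchwork only in that pair. So both points are exposed, and $Z$ is totally disconnected by Lem.~\ref{lem:seg}(b). Hence some bounded open $U\subset\R^4$ meets $Z$ and has $\partial U\cap Z=\emptyset$.

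For large $K_0$, let $(x,x')$ minimize $|x-x'|$ on $(A\times A')\cap\overline U$. These minimizers accumulate only in $Z\cap U$. A further point of the rescaled $F$ in the disc with diameter $[x,x']$ would be close to one of the endpoints and belong to the same set, $A$ or $A'$. Substituting it for that endpoint would lower the minimum. So there is no such point, and the centre of the disc corresponds to a neck in $\Omega$.
\end{proof}

The next lemma says that this connectivity prevents pieces from sliding past each other.

\begin{lemma}\label{lem:slide}
Assume \textup{(Seg)}. Let $g_1,\dots,g_h$ be similarities, let $e_1,\dots,e_h\in\R^2$, and put $X_t=\bigcup_i(g_iF+te_i)$. Suppose that for every $t\in[0,1]$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the sets $g_iO+te_i$ are pairwise disjoint;
\item any two points $a,b\in X_t$ in a fixed neighbourhood of $0$ are joined by a continuum in $X_t\cap B(a,K_0|a-b|)$.
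\end{enumerate}
Then all pieces $g_iF$ containing $0$ have the same velocity $e_i$.
\end{lemma}

\begin{proof}
Suppose not. A \emph{class} is the union of all pieces with a given velocity. A \emph{contact} at time $t$ is a point lying in two classes. By (b) there is a contact near $0$ at a small positive time. We work near this point and time, where only the classes through the point occur. Choose one of them, $A$, whose velocity is an extreme point of the convex hull of their velocities.

Change coordinates so that the contact is at $0$ at time $0$ and $A$ is at rest. Time now ranges over an interval $|t|\le2t_*$. The other classes are $B+te_B$ with $e_B\ne0$, and no two of the $e_B$ have opposite directions. Let $U$ be a small disc about $0$, of diameter less than $t_*\min|e_B|$. Choose $a_0\in A$ very near $0$ and inside the open set of a piece of $A$. By (a), it is never a contact. Let $Q$ be the component of $A\cap U$ containing $a_0$. We make three observations for $|t|<t_*$.

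First, if $x\in Q\cap\inn U$ fails to be a contact at some time, then $A=Q$ near $x$, by (b). This applies to $a_0$. Since $F$ has no isolated points, Lem.~\ref{lem:seg}(a) shows that $Q$ is not contained in a line.

Second, let $\Sigma_B$ be the open strip between the two support lines of $Q$ parallel to $e_B$. Then $B+te_B$ misses $\Sigma_B\cap\inn U$. Otherwise the open set of one of its pieces would have a point there. The line through this point in direction $e_B$ meets $Q$. So that open set would meet $Q$ at some admissible time, contrary to (a).

Third, for each $x\in Q\cap\inn U$, the times at which $x$ is a contact form a closed nowhere dense set. Otherwise some class $B+te_B$ would contain a segment of $\partial\Sigma_B$ around $x$. By the second observation this contradicts Lem.~\ref{lem:seg}(a). In particular, $A=Q$ near every such $x$.

Nonparallel boundary lines of the strips meet in finitely many points. Choose a small $t$ at which none of those lying in $Q\cap\inn U$ is a contact. By (b), a continuum in $X_t\cap\inn U$ joins $a_0$ to another class. The boundary bumping theorem then gives a contact $x\in Q\cap\inn U$ at time $t$. Near $x$, and at times near $t$, all classes other than $A$ move parallel to one support line $\ell\ni x$ of $Q$. They all move in the same direction, say to the right. They lie on one side of $\ell$, and $A$ lies on the other.

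By Lem.~\ref{lem:seg}(a), $A\cap\ell$ is nowhere dense near $x$. Choose a point $a\in A\cap\ell$ very near $x$ that is isolated from the left. It is a contact at some time near $t$. Among such times choose $t_1$ isolated from the left. There is $c>0$ such that $A$ misses the interval $(a-c,a)$ of $\ell$, while at time $t_1-\delta$ the other classes miss $[a,a+c)$, for all small $\delta>0$. At that time $A$ is therefore disjoint from the other classes in a fixed neighbourhood of $a$. Yet one of them comes within $C\delta$ of $a$. This contradicts (b).
\end{proof}

\subsection{The number of local configurations}
Conditions (Rot) and (Alg) enter the proof of Thm.~\ref{thm:main}(i) only through the following estimate.

\begin{lemma}\label{lem:delay}
Let $u,v\in W_k$, where $k\le n$ and $n\ge3$, and let $w_1,\dots,w_4$ have length at most $m$. If
\[
\xi=L_v(x_{w_1}-x_{w_2})-L_u(x_{w_3}-x_{w_4})
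\]
is nonzero, then $|\xi|\ge r^{k+T(m)}$. Here the positive integer $T(m)$ is independent of $n$ under \textup{(Rot)}, and is at most $Cm\log n$ under \textup{(Alg)}.
\end{lemma}

\begin{proof}
Under (Rot), $L_u^{-1}\xi$ lies in a finite set depending only on $m$.

Under (Alg), $\xi=\alpha X-\beta Y$. Here $\alpha,\beta$ are products of at most $n$ of the numbers $a_i,\bar a_i$ and have modulus comparable to $r^k$. The numbers $X,Y$ lie in a fixed number field and have logarithmic height $O(m)$. By Liouville's inequality, each is zero or has modulus at least $e^{-Cm}$. This settles the case $XY=0$.

Otherwise we use the following standard consequence of \cite{BW}. Let $\alpha_1,\dots,\alpha_s$ be nonzero elements of a fixed number field, and let $|n_i|\le n$ be integers with $\prod\alpha_i^{n_i}\ne1$. Then
\[
\log\Bigl|\prod\nolimits_i\alpha_i^{n_i}-1\Bigr|\ge-C\log n\prod\nolimits_i\max\{1,h(\alpha_i)\},
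\]
where $h$ is the logarithmic height and $C$ depends only on $s$ and the field. Applied to the $a_i$, the $\bar a_i$ and $X/Y$, it gives $|\alpha X/(\beta Y)-1|\ge e^{-Cm\log n}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:count}]
Suppose that $\cN$ grows exponentially along a subsequence. We construct a motion forbidden by Lem.~\ref{lem:slide}.

\emph{Step 1: a tree of pairs.}
Fix $R\ge10$ with $(R-1)r+2\le R-1$. The \emph{cluster} of $u\in W_k$ is
\[
\cC_k(u)=\{v\in W_k:|x_v-x_u|\le Rr^k\}.
\]
Clusters have bounded size. The parents of the members of a cluster belong to the cluster of the parent. The \emph{position} of a pair $(u,v)$ with $v\in\cC_k(u)$ is $(L_u,L_v,x_v-x_u)$. The positions of these pairs determine $(F-x_u)\cap B(0,4r^k)$. So the number of positions also grows exponentially along a subsequence.

Fix a word $w_0$ with $F_{w_0}\subset O$, and consider only pairs whose words are both prefixes or both extensions of $w_0$. Prefixing $w_0$ is injective on positions. So for some $c_0>0$ these pairs have at least $e^{c_0n}$ positions at level $n$, for infinitely many $n$.

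Order the pairs of each level, comparing their parents first, and keep only the earliest pair with each position. The parent of a kept pair is kept: otherwise we could append the same letters to an earlier parent with the same position. The kept pairs up to level $n$ therefore form a tree with at least $e^{c_0n}$ nodes of level $n$, which we call \emph{leaves}. Different nodes of one level have different positions.

We choose parameters in this order: a small $\eta>0$ depending only on $c_0$ and $S$; a small $\delta>0$ with $1/\delta$ an integer; large integers $M$ and $m_1$; and finally a large $n$ as above. Put
\begin{equation}\label{eq:scales}
m_{i+1}=\lceil(T(m_i)+m_i)/\eta\rceil\qquad(1\le i<M).
\end{equation}
By Lem.~\ref{lem:delay}, all $m_i$ and $T(m_i)$ are $o(n)$.

Let $(u_k,v_k)$, $0\le k\le n$, be the ancestors of a leaf. Number the members of each $\cC_k(u_k)$ lexicographically. The \emph{$m$-record} of the leaf lists, for each multiple $k\le n$ of $m$:
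\begin{itemize}
\item the linear parts of the numbered members, and the numbers of $u_k$ and $v_k$;
\item for each member, the number of its ancestor at level $k-m$, if $k>0$;
\item for each member, the last $j\le\min(k+m,n)$ at which it has a descendant in $\cC_j(u_j)$.
\end{itemize}
There are at most $\exp(C(n/m)\log m)$ records. As $m_1$ is large and $m_{i+1}\ge2m_i$, some $e^{c_0n/2}$ leaves have the same $m_i$-record for every $i\le M$. Keep only these leaves and their ancestors.

For a multiple $k$ of $m_i$, the common record determines the \emph{lifetime} $\lambda_a$ of member number $a$. This is the last $j\le n$ at which it has a descendant in $\cC_j(u_j)$. We put $\lambda_a=\infty$ if that level is $n$.

\emph{Step 2: separation times.}
Fix $m=m_i$ and a positive multiple $k\le n$ of $m$. Two nodes $(u,v),(u',v')$ of level $k$ are \emph{siblings} if they have the same ancestor at level $k-m$. Let $w_a,w'_a$ be the members of their clusters, and put
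\[
\xi_a=(x_{w'_a}-x_{u'})-(x_{w_a}-x_u),\qquad
d_j=r^{-j}\max_{\lambda_a\ge j}|\xi_a|\quad(j\ge k).
\]
Each $d_j$ is a pseudometric on a family of siblings, given by a maximum norm in bounded dimension, and $d_{j+1}\le d_j/r$. The \emph{separation time} of two distinct siblings is the first $j\ge k$ with $d_j>\delta$. Their positions differ while their linear parts agree. So $\xi_a\ne0$ for the number $a$ of $v$, whose lifetime is infinite. By Lem.~\ref{lem:delay}, the separation time is at most $k+T(m)$.

Call a node \emph{rich} if it has more than $3\eta m$ different separation times from its siblings. We claim that a family of siblings has at most $C_\delta C_1^{3\eta m}$ nodes that are not rich, with $C_1$ depending only on $S$.

Divide these nodes into $C_\delta$ groups of $d_k$-diameter at most $\delta$. Fix an integer $b$ with $r^b<1/2$. In a group with more than one node, let $j$ be the least separation time. The $d_j$-diameter of the group lies in $(\delta,\delta/r]$. Split it into at most $C_1$ groups of $d_j$-diameter at most $\delta r^b$. Within these, all separation times exceed $j+b$. Every node of the old group had another at $d_j$-distance greater than $\delta/2$. So it had a separation time in $[j,j+b]$, unless some lifetime lies in that interval. Repeat the splitting. Each node undergoes at most $3\eta m+C$ splittings, which proves the claim.

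There are at most $N^{2m}$ siblings in a family. Hence the number of leaves with at most $\eta n/m$ rich ancestors at scale $m$ is at most
\[
(2C_\delta C_1^{3\eta m})^{n/m}N^{2(\eta n+m)}\le e^{c_0n/4}.
\]
We may therefore fix a leaf having more than $\eta n/m_i$ rich ancestors at every scale $m_i$. From now on $(u_k,v_k)$ denote its ancestors.

\emph{Step 3: a common separation time.}
To a rich ancestor of level $k$ and scale $m$ associate the \emph{block} $[k-m,k]$. Ignore it if $k>n-T(m)-1/\delta$. From its separation times $j$, discard those with $j\le k+\eta m$, and those for which one of its lifetimes lies in $[j,j+1/\delta]$. At least $\eta m$ times remain, and we say that the block \emph{marks} them.

Each scale supplies at least $\eta^2n/2$ marks in $[1,n]$. So some time $j_*$ is marked by at least $\eta^2M/2$ blocks. These blocks have disjoint interiors. For equal scales this is clear. For different scales it follows from \eqref{eq:scales}, since a block of scale $m$ marking $j_*$ lies in $[j_*-T(m)-m,\ j_*-\eta m]$.

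For each of these blocks choose a sibling with separation time $j_*$. Assign to each member of $\cC_{j_*}(u_{j_*})$ the vector $r^{-j_*}\xi_a$ of its ancestor at the end of the block. This gives a \emph{displacement} of the cluster. It vanishes at $u_{j_*}$ and has maximum norm in $(\delta,\delta/r]$. By the discarding rule, the maximum is attained at a member which has a descendant in the cluster of level $j_*+1/\delta$. The piece of this member comes within $(R+1)r^{j_*+1/\delta}$ of the point $y=x_{u_n}$.

Put $H=\lfloor r/\delta\rfloor$. Since $M$ is large in terms of $\delta$, we can select $H$ of the blocks whose displacements differ pairwise by at most $\delta^2$.

\emph{Step 4: adding the displacements.}
Say that $\tilde u\in W_k$ \emph{imitates} $u\in W_k$ if there is an injection $w\mapsto\tilde w$ of $\cC_k(u)$ into $W_k$ with these properties: it sends $u$ to $\tilde u$, it preserves linear parts, and its image contains every $w'\in W_k$ with $|x_{w'}-x_{\tilde u}|\le(R-1)r^k$. The \emph{errors} are the vectors $(x_{\tilde w}-x_{\tilde u})-(x_w-x_u)$.

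Suppose all errors have length at most $r^{k+1}$, and extend $u,\tilde u$ in the same way to level $k+1$. Then imitation persists, and each member inherits the error of its parent. To check the condition on the image, take a word within $(R-1)r^{k+1}$ of the new $\tilde u$. By the choice of $R$ its parent is some $\tilde w$. The corresponding child of $w$ is within $Rr^{k+1}$ of the new $u$, as required.

Take any subset of the $H$ selected blocks. Build a word $\tilde u\in W_{j_*}$ by using the letters of the chosen sibling inside these blocks, and the letters of $u_{j_*}$ elsewhere. Inside such a block the word imitates the ancestors of the sibling. At the end $k$ of the block, identify the sibling's cluster with $\cC_k(u_k)$ by the numbering. The word now imitates $u_k$, with $\xi_a$ added to the errors.

Because the records agree, earlier errors are inherited by the same numbered members on both routes through a block, and they disappear at the same levels. At a level $j<j_*$, each completed block thus contributes at most $\delta r^j$ to any error still present. The total is at most $H\delta r^j\le r^{j+1}$, which justifies every step. So $\tilde u$ imitates $u_{j_*}$, and its errors divided by $r^{j_*}$ are the sum of the displacements of the subset.

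\emph{Step 5: the limit.}
Let $\delta\to0$, choosing the later parameters so that $j_*\to\infty$, and rescale by $x\mapsto r^{-j_*}(x-y)$. Along a subsequence, the rescaled maps $S_w$, $w\in\cC_{j_*}(u_{j_*})$, converge to similarities $g_i$. We may also assume that $H$ times the first selected displacement converges to a family of vectors $e_i$. By Step~3, the origin lies in a piece with $e_i=0$ and in a piece with $|e_i|\ge r$.

For $t\in[0,1]$, apply Step~4 to the first $\lfloor tH\rfloor$ selected blocks. After translation by $x_{u_{j_*}}-x_{\tilde u}$ and rescaling, the maps $S_{\tilde w}$ converge to $g_i+te_i$. Their open sets are disjoint, and this passes to the limit. The pieces $F_{\tilde w}$ cover $F\cap B(x_{\tilde u},4r^{j_*})$. This disc lies in $O$, since $x_{\tilde u}\in F_{w_0}$. So the continua provided by Lem.~\ref{lem:connect} pass to the limit as well. Both hypotheses of Lem.~\ref{lem:slide} hold and its conclusion fails, a contradiction.
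\end{proof}

\subsection{A Gauss--Bonnet formula}
For the rest of this section $\Omega$ contains no neck. We identify $\R^2$ with $\mathbb C$ and put
\[
f(\sigma)=2\tan(\theta/2)-\theta=\int_0^\sigma\frac{2s^2\,ds}{(1-s^2)^{3/2}},\qquad
f_k=\Bigl(\sigma\frac d{d\sigma}\Bigr)^kf .
\]
The power series of $f$ starts at $\sigma^3$, has nonnegative coefficients, and has radius of convergence one.

Near a regular point, $\nabla\rho$ takes values in an arc shorter than a half-circle. So $\nabla\rho=e^{i\phi}$ with $\phi$ of bounded variation. The vector measure $\mu=D\phi$ does not depend on the local choice of $\phi$. It is thus defined on the whole regular set, and $|\mu|\le C|D^2\rho|$.

\begin{lemma}\label{lem:GB}
The peaks have no accumulation point in $\Omega$. For $\chi\in C_c^\infty(\Omega)$ and smooth $G$,
\begin{multline}\label{eq:GB}
\sum_j\int_{I_j}\chi(z_j)G'(e^t)f(\sigma_j)e^t\,dt+2\pi\sum_{y\ \mathrm{peak}}\chi(y)G(\rho(y))\\
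=\int\chi G''(\rho)\,dx+\int G'(\rho)\nabla\rho\cdot\nabla\chi\,dx-\int G(\rho)\,(i\nabla\chi)\cdot d\mu .
\end{multline}
\end{lemma}

\begin{proof}
Near a regular point, consider the vector field $X=(1-i\phi)e^{i\phi}$. We use the chain rule \cite[Thm.~3.96]{AFP}. Since $\operatorname{div}(i\nabla\rho)=0$, the diffuse part of $\mu$ is orthogonal to $e^{i\phi}$. As $dX/d\phi=\phi e^{i\phi}$, the diffuse part of $\operatorname{div}X$ vanishes.

On a ridge with direction $e^{i\phi_0}$, the component of $X$ along the normal $ie^{i\phi_0}$ is $\sin(\phi-\phi_0)-\phi\cos(\phi-\phi_0)$. Crossing the ridge in this normal direction changes $\phi$ from $\phi_0+\theta/2$ to $\phi_0-\theta/2$. So $-\operatorname{div}X$ is arc length on the ridges multiplied by $2\sin(\theta/2)-\theta\cos(\theta/2)$, which is the measure $f(\sigma)e^t\,dt$.

Test this against $\chi G'(\rho)$, with $\chi$ of small support. We have $X\cdot\nabla\rho=1$, and the term containing $\phi$ is
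\[
\int\phi\,\nabla(G(\rho))\cdot i\nabla\chi\,dx=-\int G(\rho)\,(i\nabla\chi)\cdot d\mu .
\]
A partition of unity gives \eqref{eq:GB} for $\chi$ supported in the regular set.

Let $y$ be a peak. By \eqref{eq:face}, all $x\ne y$ near $y$ satisfy $(x-a)\cdot(y-x)>0$ for every $a\in\Pi(x)$. So they are regular. As the nonregular points form a relatively closed subset of $\Omega$, the first assertion follows. Moreover, $\mu-\nabla\arg(y-x)\,dx$ is the derivative of a single-valued function on a punctured disc about $y$. Let $\chi_s$ be a radial cutoff at scale $s$, equal to one near $y$. Since $i\nabla\chi_s$ is divergence free, $\int(i\nabla\chi_s)\cdot d\mu=-2\pi$. Multiply $\chi$ by $1-\chi_s$ at each peak in its support and let $s\to0$. This gives \eqref{eq:GB}, because $|\mu|(B(y,s)\setminus\{y\})\to0$.
\end{proof}

Let $Q$ be a cell centred in $\Omega_2$. The concentric disc $4Q$ lies in $\Omega$. Taking $G=1$ in \eqref{eq:GB} and using \eqref{eq:mass}, we find
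\begin{equation}\label{eq:peaks}
\#\{\text{peaks in }2Q\}\le C .
\end{equation}

Extend $\sigma_j$ by zero outside $I_j$. At a finite endpoint where $\sigma_j$ has a nonzero limit, the ridge has finite length by \eqref{eq:tau}, and we extend $z_j$ continuously to that endpoint.

\begin{lemma}\label{lem:var}
For every cell $Q$ centred in $\Omega_2$,
\[
\sum_j|D(\sigma_j^3)|\bigl(\{t:z_j(t)\in Q\}\bigr)\le C .
\]
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be a cutoff equal to one on $Q$ and supported in $2Q$, with $|\nabla\chi|\le C/\rho$. The total variation of $\chi(z_j)\sigma_j^3$ is twice its negative variation. Since $e^t\sigma_j$ is nondecreasing on $I_j$, the negative variation is at most
\[
\int_{I_j}\sigma_j^3\bigl(3\chi(z_j)+|\nabla\chi(z_j)||z_j'|\bigr)\,dt
\]
plus the limit of $\chi(z_j)\sigma_j^3$ at the upper end of the ridge. The integrals have bounded sum by \eqref{eq:tau}. The ends at peaks have bounded sum by \eqref{eq:peaks}, since the angles at one peak total at most $2\pi$.

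Consider the ridges ending at a regular point $y$, and let $\theta_1\le\theta(y)/2$ be their largest angle. Together they contribute at most $\theta_1^2\theta(y)$. The side of angle $\theta_1$ is separated from one of the feet of $y$ by an arc of angle at least $\theta(y)/4$. With that foot it spans a triangle in $K(y)$ of area at least $c\rho(y)^2\theta_1\theta(y)^2$. The sets $K(y)$, $y\in2Q$, have disjoint interiors and lie in a disc of radius $C\rho$. So these ends also have bounded sum.
\end{proof}

\subsection{Differentiation at almost every radius}

\begin{proof}[Proof of Thm.~\ref{thm:criterion}]
Suppose that $p(e^t)$ is entire. Then so is $g(t)=-P''(e^t)$. Put $J=(\log r,0)$ and $J_\ell=J+\ell\log r$ for $\ell\ge0$.

\emph{Step 1: a fundamental domain.}
For $2<\Lambda<3$, let $a_j(t)=\sigma_j(t)^3\,\mathbf 1_{\Gamma_\Lambda}(z_j(t))$. By \eqref{eq:boundary}, the set where $\omega_1\le3$, $\omega_0>2$ and $\log\rho\in J_\ell$ is covered by $Cr^{(\gamma-D)\ell}$ cells centred in $\Omega_2$. The indicator changes only where $\omega_0$ or $\omega_1$ equals $\Lambda$, and there that function has gradient at most $4/\rho$. By the coarea formula and \eqref{eq:tau}, the variation caused by these changes, integrated over $\Lambda$, is bounded per cell. With Lem.~\ref{lem:var} we get
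\[
\int_2^3\sum_j\|a_j\|_{BV(J_\ell)}\,d\Lambda\le Cr^{(\gamma-D)\ell},
\]
where the norm is the $L^1$ norm plus the variation. So we can fix $\Lambda$ such that
\begin{equation}\label{eq:BV}
\sum_{\ell\ge0}r^{(D-\gamma/2)\ell}\sum_j\|a_j\|_{BV(J_\ell)}<\infty .
\end{equation}
For $t\in J$ and $k\ge0$ define
\[
\Phi_k(t)=\kappa\sum_{\ell\ge0}r^{\ell D}\sum_{\substack{z\in\Gamma_\Lambda\ \text{corner}\\ \rho(z)=r^\ell e^t}}f_k(\sigma(z)).
\]

\emph{Step 2: $\Phi_0$ and $g$.}
Let $G\in C_c^\infty(r,1)$. Apply \eqref{eq:GB} to $G(r^{-n}\,\cdot)$ and a smooth cutoff $0\le\chi_n\le1$. Choose $\chi_n$ to vanish within $4r^n$ of $O^c$, to equal one beyond distance $8r^n$ from $O^c$, and to have gradient $O(r^{-n})$. This is allowed, since all integrands are supported in a compact subset of $\Omega_3$. Multiply the identity by $r^{nD}$.

By \eqref{eq:boundary} and \eqref{eq:mass}, the terms containing $\nabla\chi_n$ are $O(r^{\gamma n})$. The remaining term on the right tends to $\int G''P'\,d\eps$, by \eqref{eq:boundary} and \eqref{eq:P}. On the left, \eqref{eq:tau} and \eqref{eq:peaks} allow us to replace $\chi_n$ by $\mathbf 1_{\Omega_\Lambda}$, with error $O(r^{\gamma n})$. Now decompose $\Omega_\Lambda$ into the sets $S_w\Gamma_\Lambda$. The part of $\Gamma_\Lambda$ with $\log\rho\in J_\ell$ receives the weight $q_{n-\ell}r^{\ell D}$ and contributes $O(r^{\gamma\ell})$. By \eqref{eq:renewal} and dominated convergence,
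\[
\int G'(\eps)\Phi_0(\log\eps)\,d\eps+\int G\,d\nu=-\int G'P''\,d\eps ,
\]
where $\nu$ is a finite, purely atomic measure coming from the peaks. Thus $g-\Phi_0$ agrees almost everywhere with a monotone pure jump function, whose derivative is zero almost everywhere.

\emph{Step 3: termwise differentiation.}
Fix $k$, and put $\eta=\gamma/(4k+6)$. For $L\ge1$, let $E_L$ be the set of $t\in J$ for which there are $\ell\ge0$ and a corner $z$ with $\rho(z)=r^\ell e^t$ and $\tau(z)\ge Lr^{-\eta\ell}$.

Such a corner lies within $2r^\ell$ of some $x_u$, $u\in W_\ell$. Its nearest points are determined by $F\cap B(x_u,4r^\ell)$. So it is enough to inspect $\cN(\ell)$ words $u$, and boundedly many cells for each. By \eqref{eq:tau} and the hypothesis on $\cN$,
\begin{equation}\label{eq:EL}
|E_L|\le\frac CL\sum_{\ell\ge0}\cN(\ell)r^{\eta\ell}\longrightarrow0\qquad(L\to\infty).
\end{equation}

Let $s_\ell$ be the value of $\sigma$ at which $\tau=Lr^{-\eta\ell}$. In the $\ell$-th term of $\Phi_k$, replace $f_k(\sigma)$ by $f_k(\min(\sigma,s_\ell))$, and call the result $\Phi_{k,L}$. As a function of $\sigma^3$, this replacement vanishes at zero and has Lipschitz constant
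\[
\frac{f_{k+1}(s_\ell)}{3s_\ell^3}\le C_k(Lr^{-\eta\ell})^{2k+3}=C_{k,L}\,r^{-\gamma\ell/2}.
\]
By \eqref{eq:BV}, the series for $\Phi_{k,L}$, indexed by $\ell$ and the ridges, converges absolutely in $BV(J)$. It can therefore be differentiated term by term almost everywhere. By \eqref{eq:ode},
\[
\Phi_{k,L}=\Phi_k\quad\text{and}\quad\Phi_{k,L}'=-\Phi_{k+1}\qquad\text{almost everywhere on }J\setminus E_L .
\]
Two functions of bounded variation that agree almost everywhere on a set have equal derivatives almost everywhere on it. Step~2, \eqref{eq:EL} and induction on $k$ now give
\begin{equation}\label{eq:derivatives}
\Phi_k=(-1)^kg^{(k)}\quad\text{almost everywhere on $J$, for all }k\ge1 .
\end{equation}

\emph{Step 4: the contradiction.}
The set $\Omega_\Lambda$ contains a corner. Suppose otherwise, and let $U$ be one of its components. Away from the isolated peaks, the nearest point map is single-valued and continuous on $U$. Its image has zero length by Lem.~\ref{lem:seg}(b), so it has a constant value $a\in F\cap O$. For $x\in U$ the segment $(a,x]$ lies in $\Omega_\Lambda$, hence in $U$. Near $a$, the set $\Omega_\Lambda$ coincides with the complement of $F$. Since $\rho(x)=|x-a|$ on $\overline U$, the set $U$ is both open and closed in a small punctured disc about $a$. So $a$ is an isolated point of $F$, which is impossible.

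Following the ridge through a corner of $\Omega_\Lambda$ and pulling back to $\Gamma_\Lambda$, we see that the sum defining $\Phi_k(t)$ is nonempty for a set of $t$ of positive measure. Choose such a $t$ at which \eqref{eq:derivatives} holds for every $k\ge1$. Then there are $c,\sigma>0$ with $|g^{(k)}(t)|\ge cf_k(\sigma)$ for all $k\ge1$. Writing $f(\sigma)=\sum_mc_m\sigma^m$, we have
\[
\sum_{k\ge0}f_k(\sigma)\frac{x^k}{k!}=\sum_mc_m(\sigma e^x)^m=\infty\qquad\text{if }\sigma e^x>1 .
\]
So the Taylor series of $g$ at $t$ has finite radius of convergence, although $g$ is entire. This proves Thm.~\ref{thm:criterion} and completes the proof of Thm.~\ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{ex}
Let $S_i(z)=\lambda z+b_i$ with $\lambda=2/5$ or $\lambda=1/(2+i)$. No positive power of $1/\lambda$ is an integer; in the second case this follows from unique factorization in $\mathbb Z[i]$. By Thm.~\ref{thm:main}(iii), the attractor fails to be Minkowski measurable for every choice of digits $b_i\in\mathbb C$ for which the OSC holds and $D<2$. The digits need not lie in a lattice, and no open set has to be exhibited.
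\end{ex}

\begin{ex}
Let $S_i(z)=rz+(1-r)v_i$, where the $v_i$ are the vertices of a convex polygon, and assume the OSC. A support line meets at most two first-level pieces. The counting argument in the introduction shows that (Seg) can fail only for $r=1/2$. So for $r\ne1/2$ and $D<2$ the attractor is not Minkowski measurable. This covers the Cantor dusts and regular $n$-flake dusts studied in \cite{FL1,FL2} over their whole range of ratios, as well as the connected $n$-flakes with $n\ge5$.
\end{ex}

\begin{ex}
The Koch curve has base $1/3$, so part (ii) of Thm.~\ref{thm:main} does not apply. However, its rotation group is finite. It is an arc in which every subarc contains a copy of the whole, so it contains no segment. By part (i), it is not Minkowski measurable, and its periodic function has infinitely many nonzero Fourier coefficients.
\end{ex}

\begin{thebibliography}{DMKO}

\bibitem[AFP]{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

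\bibitem[BW]{BW} A.~Baker and G.~W\"ustholz, \emph{Logarithmic forms and group varieties}, J. Reine Angew. Math. \textbf{442} (1993), 19--62.

\bibitem[DMKO]{DMKO} A.~DeSimone, S.~M\"uller, R.~V. Kohn and F.~Otto, \emph{A compactness result in the gradient theory of phase transitions}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{131} (2001), 833--844.

\bibitem[Fa]{Fa} K.~J. Falconer, \emph{On the Minkowski measurability of fractals}, Proc. Amer. Math. Soc. \textbf{123} (1995), 1115--1124.

\bibitem[Fe]{Fe} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~I, 3rd ed., Wiley, 1968.

\bibitem[FHOR]{FHOR} J.~M. Fraser, A.~M. Henderson, E.~J. Olson and J.~C. Robinson, \emph{On the Assouad dimension of self-similar sets with overlaps}, Adv. Math. \textbf{273} (2015), 188--214.

\bibitem[FL1]{FL1} U.~Freiberg and J.~Lippold, \emph{A family of non Minkowski measurable fractals in $\R^2$}, arXiv:2506.02640.

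\bibitem[FL2]{FL2} U.~Freiberg and J.~Lippold, \emph{The regular $n$-flake dust in $\R^2$ is not Minkowski measurable}, arXiv:2607.00690.

\bibitem[Ga]{Ga} D.~Gatzouras, \emph{Lacunarity of self-similar and stochastically self-similar sets}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1953--1983.

\bibitem[Ha]{Ha} P.~Hartman, \emph{Geodesic parallel coordinates in the large}, Amer. J. Math. \textbf{86} (1964), 705--727.

\bibitem[Ke]{Ke} R.~Kenyon, \emph{Rigidity of planar tilings}, Invent. Math. \textbf{107} (1992), 637--651.

\bibitem[KPW]{KPW} S.~Kombrink, E.~P.~J. Pearse and S.~Winter, \emph{Lattice-type self-similar sets with pluriphase generators fail to be Minkowski measurable}, Math. Z. \textbf{283} (2016), 1049--1070; arXiv:1501.03764.

\bibitem[KW]{KW} S.~Kombrink and S.~Winter, \emph{Lattice self-similar sets on the real line are not Minkowski measurable}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 221--232.

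\bibitem[La]{La} M.~L. Lapidus, \emph{Vibrations of fractal drums, the Riemann hypothesis, waves in fractal media and the Weyl--Berry conjecture}, in: Ordinary and Partial Differential Equations IV, Pitman Res. Notes Math. Ser. \textbf{289}, Longman, 1993, 126--209.

\bibitem[Li]{Li} A.~Lieutier, \emph{Any open bounded subset of $\R^n$ has the same homotopy type as its medial axis}, Comput.-Aided Des. \textbf{36} (2004), 1029--1046.

\bibitem[Ma]{Ma} P.~Mattila, \emph{On the structure of self-similar fractals}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{7} (1982), 189--195.

\bibitem[Sc]{Sc} A.~Schief, \emph{Separation properties for self-similar sets}, Proc. Amer. Math. Soc. \textbf{122} (1994), 111--115.

\bibitem[Wi]{Wi} S.~Winter, \emph{Curvature measures and fractals}, Dissertationes Math. \textbf{453} (2008), 1--66.

\end{thebibliography}
\end{document}
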